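# Three-dimensional mirror symmetry in affine type D: vertex functions of Hilbert schemes and integrals for orthogonal instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the Hilbert scheme of $k$ points on the resolved $D_n$ surface. Its predicted mirror is the $Sp(k)$ gauge theory whose Higgs branch is the singular moduli space of $SO(2n)$ instantons. For all $n\ge4$ and $k\ge1$, we prove that a component of the K-theoretic vertex function of $X$ equals a Mellin–Barnes integral of the mirror theory. We then show that the $q$-difference equations of this integral in the equivariant variables form the full quantum difference equation of $X$.

## 1. Introduction

### 1.1. Series and integrals

**1.1.1.** Put $\phi(u)=\prod_{j\ge0}(1-q^ju)$, $(u)_j=\phi(u)/\phi(q^ju)$, and $t=q/\hbar$. The $q$-binomial theorem reads
$$h(u):=\frac{\phi(qt^{-1/2}u)}{\phi(t^{1/2}u)}=\sum_{j\ge0}t^{j/2}\frac{(\hbar)_j}{(q)_j}u^j .$$
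Consequently,
$$\oint h(a_2/x)\,h(x/a_1)\frac{dx}{2\pi i x}=\sum_{j\ge0}\Big(t^{j/2}\frac{(\hbar)_j}{(q)_j}\Big)^2z^j,\qquad z=a_2/a_1 .$$
The right side is the vertex function of $T^*\mathbb P^1$ at a point of the zero section, with Kähler variable $z$. The left side is a Mellin–Barnes integral for a second copy of $T^*\mathbb P^1$, with equivariant variables $a_1,a_2$.

This is the simplest instance of three-dimensional mirror symmetry. In the form proposed by Aganagic and Okounkov [AO1], it exchanges the $q$-difference equations in the Kähler and in the equivariant variables, and replaces $\hbar$ by $q/\hbar$.

**1.1.2.** The original mirror pairs of gauge theories [IS], and their versions of higher rank [BHOO, PZ], come in two series. In type $A$, both Higgs branches have symplectic resolutions with isolated fixed points. In type $D$ the pair is
$$\mathrm{Hilb}^k(D_n\text{ surface})\quad\longleftrightarrow\quad SO(2n)\text{ instantons of charge }k .$$
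Here the left side has no Hamiltonian torus action. The right side is a singular quotient by $Sp(k)$, a group without characters. So there are no fixed points to match and no stable envelopes to compare.

Okounkov [O2] expresses vertex functions as integrals over the quotient stack. Such integrals need no stability condition, and so they make sense for $Sp(k)$. We use them to state and prove mirror symmetry in type $D$.

### 1.2. The results

**1.2.1.** Label the affine $D_n$ diagram by $0,\dots,n$, so that $\delta=(1,1,2,\dots,2,1,1)$. Take spaces $V_i$ of dimension $k\delta_i$, put $G=\prod GL(V_i)$, and let
$$R=\mathrm{Hom}(\mathbb C,V_0)\oplus\mathrm{Hom}(V_2,V_0\oplus V_1)\oplus\bigoplus_{i=2}^{n-3}\mathrm{Hom}(V_{i+1},V_i)\oplus\mathrm{Hom}(V_{n-1}\oplus V_n,V_{n-2}).$$
We write the characters of $G$ as $\mathcal L^m=\bigotimes(\det V_i)^{m_i}$ and introduce coordinates $r,\sigma_1,\dots,\sigma_n$ by
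$$m_0=r+\sigma_1+\sigma_2,\qquad m_i=\sigma_{i+1}-\sigma_i\ \ (0<i<n),\qquad m_n=-\sigma_{n-1}-\sigma_n .$$
The forms
$$\beta_1=\sigma_2-\sigma_n,\quad \beta_j=\sigma_{j+1}-\sigma_j\ \ (2\le j\le n-2),\quad \beta_{n-1}=\sigma_n-\sigma_1,\quad \beta_n=\sigma_n+\sigma_1$$
are a system of simple roots for $D_n$. Put $\ell_0=r$ and $\ell_j=\beta_j-(k-1)r$, and let $\mathfrak C$ be the cone where all $\ell_j>0$.

For a stability parameter in $\mathfrak C$, the Nakajima variety $X=T^*R/\!\!/\!\!/\!\!/G$ is $\mathrm{Hilb}^k(S)$, where $S$ is the minimal resolution of the $D_n$ singularity [Ku, BC].

The torus $\mathbb C^\times_\hbar$ scales the cotangent directions and fixes the projective variety $Y=R/\!\!/G\subset X$. We will see that $Y$ is nonempty, of dimension $k$. Let $\mathsf V(z)$ be the vertex function of $X$, normalized as in 2.1.1.

**1.2.2.** The mirror theory has gauge group $Sp(k)\subset GL(2k)$ and symplectic representation
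$$M=\mathbb C^{2k}\otimes\mathbb C^{2n}\ \oplus\ \Lambda^2\mathbb C^{2k}\otimes\mathbb C^2 .$$
Let $x_i$, $a_j$ and $y$ be coordinates on maximal tori of $Sp(k)$, $SO(2n)$ and $SL(2)$. Define
$$\Psi=h(y)^k\prod_{i=1}^k\frac{h(a_1^{\pm1}x_i)\,h(a_n^{\pm1}x_i)\prod_{j=2}^{n-1}h(a_jx_i^{\pm1})}{h(t^{\pm1/2}x_i^2)}\ \prod_{i<j}\frac{h(y^{\pm1}x_ix_j^{\pm1})}{h(t^{\pm1/2}x_ix_j^{\pm1})},\tag{1}$$
where each factor is multiplied over all choices of its signs.

The arguments of $h$ in the numerator are the weights of a Borel-invariant Lagrangian subspace $M^{1/2}\subset M$. With $\vartheta(u)=\phi(qu)\phi(1/u)$, we have
$$\Psi=\Big[\prod_{u\in M}\frac1{\phi(t^{1/2}u)}\prod_\alpha\frac{\phi(\alpha)}{\phi(q\alpha/t)}\Big]\Big[\prod_{u\in M^{1/2}}\vartheta(t^{-1/2}u)\prod_{\alpha>0}\frac{\vartheta(1/t\alpha)}{\vartheta(\alpha)}\Big],$$
where $\alpha$ runs over the roots of $Sp(k)$. The first bracket is the kernel of [O2] for the mirror theory, with $t$ in the role of $\hbar$. The second is an elliptic insertion.

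**1.2.3.** To specify the contour, set
$$\eta_0=\frac{a_2}{t^{1/2}x_1},\qquad \eta_i=\frac{x_i}{t^{1/2}y\,x_{i+1}}\ \ (0<i<k),\qquad \eta_k=\frac{x_k}{t^{1/2}a_n},$$
$$u_0=\frac y{t^{1/2}},\quad u_1=\eta_0\cdots\eta_k,\quad u_j=\frac{a_{j+1}}{a_ju_0^{k-1}}\ \ (2\le j\le n-2),\quad u_{n-1}=\frac{a_n}{a_1u_0^{k-1}},\quad u_n=\frac{a_na_1}{u_0^{k-1}} .$$
The $u_j$ do not depend on $x$. We have
$$x_i=t^{k-i+1/2}u_0^{k-i}\eta_i\cdots\eta_k\,a_n,\qquad a_2=t^ku_0^{k-1}u_1a_n,\qquad a_n^2=u_0^{2k-2}u_{n-1}u_n .$$
It follows that each factor of (1) is $h(t^{j+1/2}w)^{\pm1}$, where $j\ge0$ and $w$ is a nonconstant monomial, with nonnegative exponents, in
$$\eta_0,\dots,\eta_k,\ u_0,\ u_2,\dots,u_n .\tag{2}$$
Integrating over a torus on which all the $\eta_i$ are small gives a convergent power series
$$\mathsf V^\vee=\oint\Psi\prod_{i=1}^k\frac{dx_i}{2\pi ix_i}=\sum_d I_d\,u^d .$$
Each $I_d$ is a single Taylor coefficient of $\Psi$ in the variables (2). In particular, it is rational in $q$ and $t$.

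**1.2.4.** The mirror map sends the Kähler variables to the affine simple roots of $SO(2n)$:
$$z_0=y\,a_1a_2,\qquad z_i=a_{i+1}/a_i\ \ (0<i<n),\qquad z_n=1/(a_{n-1}a_n).\tag{3}$$

**Theorem 1.** *Under the substitution (3), $\mathsf V|_p=\mathsf V^\vee$ for every point $p\in Y$.*

Let $\mathbb K=\mathbb C(q^{1/2},\hbar^{1/2},z)$, and let $\mathcal D=\mathbb K\langle T_0^{\pm1},\dots,T_n^{\pm1}\rangle$ be the algebra of $q$-difference operators. On series with coefficients in the K-theory of $X$, the operator $T_i$ replaces $z_i$ by $qz_i$ and tensors with $\det V_i$. On $\mathsf V^\vee$, it shifts the equivariant variables according to (3).

**Theorem 2.** *An operator in $\mathcal D$ annihilates $\mathsf V^\vee$ if and only if it annihilates the entire vertex function $\mathsf V$. The module $\mathcal D\mathsf V^\vee\cong\mathcal D\mathsf V$ is the quantum difference module of $X$. It is irreducible, of rank $\dim H^\bullet(X)$.*

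Thus one $k$-fold integral determines the quantum difference equation of $X$ up to rational gauge equivalence. The integrals attached to $G$ itself have $2k(n-1)$ variables.

In the limit $q\to1$ we obtain a formula in Gromov–Witten theory. Let $\kappa$ be the weight of the symplectic form divided by the loop rotation parameter.

**Corollary 1.** *Up to signs of the Kähler variables, the small equivariant $J$-function of $X$ at $p\in Y$, normalized to have constant term $1$, is obtained from $\mathsf V^\vee$ by deleting $h(y)^k$, replacing $h(u)$ by $(1-u)^{-\kappa}$, and setting $t=1$.*

### 1.3. Earlier work

**1.3.1.** Mirror symmetry of vertex functions is known for hypertoric varieties [SZ], for cotangent bundles of full flag varieties of type $A$ [Di], and for bow varieties of finite type $A$ [BD]. See [BR] for the corresponding statement about stable envelopes. In all these cases both varieties are smooth and have isolated fixed points. A specialization of vertex functions is compared with traces on Coulomb branches in [DKK].

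For type $D$, the physics literature contains a brane derivation [Ka] and a comparison of round sphere partition functions [DD]. For recent work on local dualization of symplectic theories, see [P1]. We know of no previous proof for vertex functions or their difference equations in this series.

**1.3.2.** We make no claim about $Sp(k)$ integrals with other elliptic insertions, and we do not construct stable envelopes on the singular mirror.

### 1.4. The method

We evaluate one constant term $Z(m)$ for the group $G$ in two ways. Its residues give the vertex function at resonant values of $z$ (Section 2). This step follows the idea of [O2, Theorem 3], but at $t=q^s$, where the sum of residues is finite. Its expansion in Macdonald polynomials gives a finite sum of values of $\Psi$ (Section 3). The torus of $Sp(k)$ appears there as the set of self-dual weights of $GL(2k)$. Comparing the terms of top degree in $m$ proves Theorem 1 (Section 4). Theorem 2 then follows from two bounds on the rank (Section 5).

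The type $A$ models for the two evaluations are [BFS] and [AOS].

## 2. Vertex functions and constant terms

### 2.1. Localization

**2.1.1.** We refer to [O1] for quasimaps and use the polarization $T^{1/2}=R-\mathfrak g$. Its determinant is $\mathcal L^{\mathsf c}$, where
$$\mathsf c=(2k+1,\,2k,\,0,\dots,0,\,-2k,\,-2k).$$
A $\mathbb C^\times_q$-fixed quasimap is described by a cocharacter $\lambda$ of $G$. A Chern root $w$ of $T^{1/2}$ with $\langle\lambda,w\rangle=j$ contributes
$$(-q^{-1/2})^j\{w\}_j,\qquad \{w\}_j=t^{j/2}\frac{(\hbar w)_j}{(qw)_j},$$
to the localization of $\widehat{\mathcal O}_{\rm vir}$. Roots of $\mathfrak g$ contribute the inverse.

We absorb the prefactor into the Kähler variables. If $z'$ denotes the original variables, then $z=(-q^{-1/2})^{\mathsf c}z'$. We write $\mathsf V=\sum_d\mathsf V_dz^d$.

**2.1.2.** Choose an open rational polyhedral cone $\mathfrak c\subset\mathfrak C$ on which $m\cdot v\neq0$ for all dimension vectors $0<v\le k\delta$.

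In this section $x$ denotes a point of the maximal torus of $G$, and $W$ denotes the Weyl group. The weights of $R$ have the form $x_a$ or $x_a/x_b$. They lie in an open half-space, and any linear basis chosen from them is a basis of the weight lattice. A hyperplane spanned by weights has a normal vector with entries $0$ and $1$, so it does not meet $\mathfrak c$.

Let $\Lambda_d$ be the set of cocharacters $\lambda$ of degree $d$ for which the cone spanned by $\{w\in R:\langle\lambda,w\rangle\ge0\}$ contains $\mathfrak c$. It is $W$-invariant. It is also finite. Indeed, a fixed $m\in\mathfrak c$ is a strictly positive combination of some basis of weights on which $\lambda\ge0$, and $\langle\lambda,m\rangle$ is prescribed.

**Lemma 2.1.** *The class $\mathsf V_d|_Y$ is represented by the symmetric function*
$$\sum_{\lambda\in\Lambda_d}\ \prod_{w\in R}\{w\}_{\langle\lambda,w\rangle}\prod_\alpha\{\alpha\}^{-1}_{\langle\lambda,\alpha\rangle},\tag{4}$$
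*which is regular at $x=1$.*

*Proof.* This is the usual abelianization. A fixed quasimap whose value at $\infty$ lies in $Y$ is the $\lambda$-orbit of a stable point in the subspace $R_{\ge0}$ of nonnegative $\lambda$-weights. So the fixed loci over $Y$ are $R^{\rm st}_{\ge0}/P_\lambda$, where $P_\lambda$ is the parabolic subgroup of $\lambda$. Such a locus is empty unless $\lambda\in\Lambda_d$.

This locus is cut out of the flag bundle $R^{\rm st}/P_\lambda\to Y$ by a regular section of $R/R_{\ge0}$. In (4), the factors free of $q$ and $\hbar$ are the Koszul class of this section and the Weyl denominator of the flag bundle. The other factors come from the virtual normal bundle. Summation over a $W$-orbit is therefore the pushforward to $Y$. ∎

### 2.2. A constant term

**2.2.1.** Let $0<q,t<1$ and put $g(u)=h(t^{1/2}u)=\phi(qu)/\phi(tu)$. Define
$$\Phi(x)=g(1)^{\operatorname{rk}G}\prod_{w\in R}\frac{\phi(t/w)}{\phi(1/w)}\prod_\alpha\frac{\phi(\alpha)}{\phi(t\alpha)},\qquad Z(m)=\frac1{|W|}\operatorname{CT}\big(x^m\Phi\big).$$
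Here $x^m$ is the character of $\mathcal L^m$. The constant term is taken on a torus where $|\alpha|=1$ for all roots and $|w|>1$ for all $w\in R$.

The function
$$\Gamma=\Phi\cdot\prod_{w\in R}(1-1/w)\Big/\prod_\alpha(1-\alpha)$$
is symmetric, and is regular and nonzero at $x=1$. So it defines a class in $K(Y)\otimes\mathbb C$.

Directly from the definitions, $\Phi(q^\lambda x)/\Phi(x)$ equals $t^{\langle\lambda,\mathsf c\rangle/2}$ times the term of (4) indexed by $\lambda$.

**Proposition 2.2.** *Let $t=q^s$, where $s$ is a positive integer. For $m$ in a translate of $\mathfrak c$, the function $Z(m)$ is a finite sum $\sum_dq^{\langle d,m\rangle}Z_d(m)$ with polynomial coefficients $Z_d$. For fixed $d$ and all large $s$,*
$$Z_d(m)=t^{\langle d,\mathsf c\rangle/2}\,\chi(Y,\mathcal L^m\otimes\Gamma\otimes\mathsf V_d).$$

*Proof.* Consider Laurent polynomials divided by products of factors $1-q^j/w$, with $w\in R$, and expand them in powers of the $1/w$. For $t=q^s$, the function $\Phi$ is of this kind.

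We use the following fact about vector partition functions [SV]. For such an $F$, and for $m$ deep in a chamber,
$$\operatorname{CT}(x^mF)=\sum_P\operatorname{Res}_P(F;m),$$
where $\operatorname{Res}_P(F;m)$ is $P^m$ times a polynomial. The sum is over those points $P$ of the torus at which the weights of the vanishing denominators span a cone containing the chamber.

By 2.1.2, for $F=\Phi$ these points have the form $q^\lambda$ with $\lambda\in\bigcup\Lambda_d$. Formal constant terms are invariant under translation, so
$$Z_d(m)=\frac1{|W|}\operatorname{Res}_1\Big(\sum_{\lambda\in\Lambda_d}\Phi(q^\lambda x);\,m\Big).\tag{5}$$

Next, let $f$ be a symmetric Laurent polynomial. We claim that
$$\frac1{|W|}\operatorname{Res}_1\Big(f\,\frac{\prod(1-\alpha)}{\prod(1-1/w)};\,m\Big)=\chi(Y,\mathcal L^m\otimes f).\tag{6}$$
The function on the left has no residues other than the one at $P=1$. By the Weyl integration formula, the left side therefore counts $G$-invariants in $\mathbb C[R]\otimes f\otimes\mathcal L^m$. This count equals the right side for large multiples of any $m\in\mathfrak c$, and both sides are polynomials. This proves (6).

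Multiplication by a Laurent polynomial acts on residues as a difference operator in $m$ with constant coefficients. Hence both sides of (6) depend only on a finite jet of $f$ at $x=1$. So (6) also holds when $f$ has denominators $1-q^j/w$ with $j\ne0$.

If $s>|\langle\lambda,\alpha\rangle|$ for all $\lambda\in\Lambda_d$ and all roots $\alpha$, then (4) is still regular at $x=1$ when $t=q^s$. Take $f$ to be $t^{\langle d,\mathsf c\rangle/2}\Gamma$ times (4), and compare (5) with (6). ∎

## 3. Macdonald polynomials

### 3.1. Notation

Let $P_\lambda$ be the Macdonald polynomials, and write $P_\mu P_\nu=\sum f^\lambda_{\mu\nu}P_\lambda$. In $N$ variables we use the scalar product
$$\langle f,f'\rangle_N=\frac{g(1)^N}{N!}\operatorname{CT}\Big(f(x)f'(x^{-1})\prod_{i\ne j}\frac{\phi(x_i/x_j)}{\phi(tx_i/x_j)}\Big).$$
Put
$$\gamma_N(\lambda)=\prod_{i=1}^Ng(q^{\lambda_i}t^{N-i}),\qquad D_N(\lambda)=\prod_{i\le j}g(q^{\lambda_i-\lambda_j}t^{j-i}).$$
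We need three facts from [Ma, VI.4, VI.7, VI.9].

1. The Cauchy identity $\prod_{i,j}\phi(tx_ix'_j)/\phi(x_ix'_j)=\sum b_\lambda P_\lambda(x)P_\lambda(x')$ holds.
2. The coefficient of $P_\mu(x)P_\nu(x')$ in $P_\lambda(x,x')$ is $f^\lambda_{\mu\nu}b_\mu b_\nu/b_\lambda$.
3. The $P_\lambda$ are orthogonal, with
$$\langle P_\lambda,P_\lambda\rangle_N=\frac{\gamma_N(\lambda)}{b_\lambda}=\frac{D_N(\lambda)}{\prod_{i<j}g(q^{\lambda_i-\lambda_j}t^{j-i-1})}.\tag{7}$$

We take $t$ generic. Then, for integers $i,j$ with $j\ge0$, the value $g(q^it^j)$ vanishes exactly when $j=0$ and $i<0$. The notation $\lambda+c$ means that $c$ is added to every part.

### 3.2. A product formula

**3.2.1.** Put $N'=\lceil N/2\rceil$ and $N''=\lfloor N/2\rfloor$. Define
$$H_N(\lambda;c)=\prod_{\substack{i<j\\ i+j\le N}}g(q^{\lambda_i+\lambda_j-c}t^{N-i-j})\prod_{\substack{i<j\\ i+j>N}}g(q^{c-\lambda_i-\lambda_j}t^{i+j-N-1}),$$
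$$F_N(\lambda;c)=\prod_{i\le N''}g(q^{\lambda_i-c}t^{N''-i})\prod_{i>N''}g(q^{c-\lambda_i}t^{i-N''-1}).$$

**Lemma 3.1.** *Let $\mu=(A^{N'-1},A')$ and $\nu=(B^{N''})$, where $0\le A'\le A$ and $B\ge0$. Let $\lambda$ be a partition of $|\mu|+|\nu|$ with at most $N$ parts. Put $c=B$ for even $N$ and $c=A$ for odd $N$. Then*
$$f^\lambda_{\mu\nu}\,\gamma_{N'}(\mu)\,\gamma_{N''}(\nu)\,\frac{g(q^{A-A'})}{g(1)}\,D_N(\lambda)=\gamma_N(\lambda)\,H_N(\lambda;A+B)\,F_N(\lambda;c).\tag{8}$$

Products of two rectangles, which include the case $A'=A$, were recently computed in [P2]. The framing of our quiver forces us to allow $A'<A$. The induction below imitates Katz's reduction of rigid local systems.

*Proof.* For $N=1$, both sides equal $g(q^{A'})g(q^{A-A'})$. Let $N\ge2$ and put $l=\lambda_N$.

Suppose first that $l>\min(A',B)$. Split the $N$ variables into groups of sizes $N'$ and $N''$. Since $P_\lambda$ is divisible by $(x_1\cdots x_N)^l$, fact 2 gives $f^\lambda_{\mu\nu}=0$.

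If the right side of (8) were nonzero, we would have $\lambda_i+\lambda_{N-i}\ge A+B$ for $i<N/2$, and $\lambda_{N''}\ge c\ge\lambda_{N''+1}$. Adding up the parts of $\lambda$ then gives $l\le A'$. For even $N$ we also have $l\le\lambda_{N''+1}\le B$. For odd $N$, nonvanishing gives $\lambda_1+l\le A+B$ and $\lambda_1\ge A$, so again $l\le B$. This contradicts our assumption, so both sides vanish.

Now suppose $l\le\min(A',B)$. By fact 2 and (7), the quantity
$$f^\lambda_{\mu\nu}\,\gamma_{N'}(\mu)\,\gamma_{N''}(\nu)/\gamma_N(\lambda)$$
is unchanged when $l$ is subtracted from the $N$, $N'$ and $N''$ parts of $\lambda$, $\mu$ and $\nu$. After this subtraction all three partitions have at most $N-1$ parts.

In $N-1$ variables, apply $x\mapsto x^{-1}$ and multiply by powers of the determinant. This gives
$$f^{\lambda-l}_{\mu-l,\,\nu-l}=f^{\tilde\lambda}_{\tilde\mu\tilde\nu},$$
where $\tilde\mu$ and $\tilde\nu$ have the shapes in the lemma for $N-1$, with
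$$\tilde A=A-l,\quad \tilde A'=A-A',\quad \tilde B=B-l,\quad \tilde\lambda_{N-i}=A+B-l-\lambda_i\ \ (i<N).$$
If $\tilde\lambda_{N-1}<0$, both sides of (8) vanish, so assume that $\tilde\lambda$ is a partition.

Let $E$ and $\tilde E$ be the left sides of (8) for the old and the new data. Since $D_N(\lambda)=\gamma_N(\lambda-l)\,D_{N-1}(\tilde\lambda)$ and $\tilde A-\tilde A'=A'-l$, we get
$$E=\tilde E\;\gamma_N(\lambda)\ \frac{\prod_{i=1}^{N'-1}g(q^{\tilde A}t^i)}{\prod_{i=1}^{N''-1}g(q^{\tilde A}t^i)}\ \frac{\prod_{i=0}^{N''-1}g(q^{\tilde B}t^i)}{\prod_{i=0}^{N'-2}g(q^{\tilde B}t^i)}=\tilde E\;\gamma_N(\lambda)\,g(q^{c-l}t^{N'-1}).$$
The last factor is the factor $i=N$ of $F_N(\lambda;c)$. By induction, $\tilde E$ is a product of three terms. Substituting $\tilde\lambda$ shows that

- $\gamma_{N-1}(\tilde\lambda)$ consists of the factors of $H_N(\lambda;A+B)$ with $j=N$;
- $H_{N-1}(\tilde\lambda;\tilde A+\tilde B)$ consists of its remaining factors;
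- $F_{N-1}(\tilde\lambda;\tilde c)$ consists of the factors of $F_N(\lambda;c)$ with $i<N$.

This proves (8). ∎

**3.2.2.** From now on $N=2k$, and we drop this subscript.

**Corollary 3.2.** *For $x=(x_1,\dots,x_{2k})$,*
$$\gamma_k(A^k)\,\gamma_k(B^k)\,P_{A^k}(x,1)\,P_{B^k}(x)=\sum_\lambda\frac{\gamma(\lambda)H(\lambda;A+B)F(\lambda;B)}{D(\lambda)}\,P_\lambda(x).\tag{9}$$

*Proof.* By the branching rule, $P_{A^k}(x,1)$ is a combination of the $P_\mu(x)$ with $\mu=(A^{k-1},A-j)$. In $k$ variables we have $P_\mu(x)=(x_1\cdots x_k)^AP_{(j)}(x^{-1})$, whence
$$f^{A^k}_{\mu,(j)}=\langle P_\mu,P_\mu\rangle_k\big/\langle P_{A^k},P_{A^k}\rangle_k .$$
Also $b_{(j)}=g(q^j)/g(1)$. By fact 2 and (7), the coefficient of $P_\mu$ in $\gamma_k(A^k)P_{A^k}(x,1)$ is $\gamma_k(\mu)g(q^j)/g(1)$. Now apply Lemma 3.1.

Terms of other degrees on the right of (9) vanish. Indeed, the nonvanishing conditions give $k(A+B)-A\le|\lambda|\le k(A+B)$. ∎

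### 3.3. Evaluation of the constant term

**Proposition 3.3.** *For integral $m\in\mathfrak C$ and $0<q,t<1$,*
$$Z(m)=g(1)^{-k}\sum_{\substack{e_0,\dots,e_k\ge0\\ e_0+\dots+e_k=\ell_1}}\Psi\,\Big|_{\eta_i=q^{e_i},\ u_j=q^{\ell_j}} .\tag{10}$$

*Proof.* Both sides are continuous in $t$, so we may take $t$ generic. We integrate over one vertex at a time. By the Cauchy identity and (7), integrating $P_\lambda(x)$ over $GL(v)$ against
$$\prod_{i,j}\frac{\phi(tx'_j/x_i)}{\phi(x'_j/x_i)}$$
gives $\gamma_v(\lambda)P_\lambda(x')$. The result is zero when $\lambda$ has a negative part.

The vertices $0$ and $1$ produce the left side of (9), with $A=m_0$ and $B=m_1$. Write its index as $\lambda=\xi+\sigma_2$. Each vertex $i=2,\dots,n-3$ then takes $P_{\xi+\sigma_i}$ to $\gamma(\xi+\sigma_{i+1})P_{\xi+\sigma_{i+1}}$.

The vertices $n-1$ and $n$ produce the top homogeneous part of (9), in the inverse variables, with $A=\sigma_{n-1}-\sigma_n$ and $B=\sigma_{n-1}+\sigma_n$. The vertex $n-2$ pairs this with $P_{\xi+\sigma_{n-1}}$. Therefore
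$$Z(m)=\sum_{|\xi|=0}\frac{\langle P_\xi,P_\xi\rangle}{D(\xi)^2}\,H(\xi;r)\,H(\xi;0)\,F(\xi;-\sigma_1)\,F(\xi;\sigma_n)\prod_{j=2}^{n-1}\gamma(\xi+\sigma_j).\tag{11}$$
Here $\xi_i\in\sigma_2+\mathbb Z$, and the norm is given by the last expression in (7).

The factor $H(\xi;0)$ vanishes unless $\xi_i+\xi_{2k+1-i}\le0$ for all $i$. Since $|\xi|=0$, this forces
$$\xi_{2k+1-i}=-\xi_i .$$
For $m\in\mathfrak C$, the remaining nonvanishing conditions say that
$$e_0=\sigma_2-\xi_1,\qquad e_i=\xi_i-\xi_{i+1}-r\ \ (0<i<k),\qquad e_k=\xi_k-\sigma_n$$
are nonnegative. Their sum is $\ell_1$. Now substitute
$$x_i=q^{\xi_i}t^{k-i+1/2},\quad y=q^rt^{1/2},\quad a_1=q^{\sigma_1},\quad a_n=q^{\sigma_n},\quad a_j=q^{\sigma_j}t^k\ \ (1<j<n).\tag{12}$$
This gives $\eta_i=q^{e_i}$ and $u_j=q^{\ell_j}$. With the indices of $x$ running from $1$ to $k$, the factors of (11) become
$$\gamma(\xi+\sigma_j)=\prod_ih(a_jx_i^{\pm1}),\qquad F(\xi;-\sigma_1)F(\xi;\sigma_n)=\prod_ih(a_1^{\pm1}x_i)\,h(a_n^{\pm1}x_i),$$
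$$H(\xi;r)=h(y)^k\prod_{i<j}h(y^{\pm1}x_ix_j^{\pm1}),\qquad H(\xi;0)=g(1)^k\prod_{i<j}h(t^{\pm1/2}x_ix_j^{\pm1}),$$
$$\frac{D(\xi)^2}{\langle P_\xi,P_\xi\rangle}=g(1)^{2k}\prod_ih(t^{\pm1/2}x_i^2)\prod_{i<j}h(t^{\pm1/2}x_ix_j^{\pm1})^2 .$$
So the summand of (11) is $g(1)^{-k}\Psi$. ∎

## 4. Proof of Theorem 1

### 4.1. Expansion of the finite sum

We identify the exponent of a monomial $u^d=\prod u_j^{n_j}$ with the linear form $\langle d,m\rangle=\sum n_j\ell_j(m)$. Under (12), the mirror map (3) gives $z=q^mt^{\mathsf c/2}$. Hence
$$z^d=t^{\langle d,\mathsf c\rangle/2}u^d .\tag{13}$$

**Lemma 4.1.** *For integral $m\in\mathfrak C$,*
$$Z(m)=\sum_dq^{\langle d,m\rangle}\,p_d(\ell_1),$$
*where $d$ runs over nonnegative integral combinations of the $\ell_j$. The $p_d$ are polynomials of degree at most $k$, and their coefficients are absolutely summable over $d$. The coefficient of $\ell_1^k$ in $p_d$ is $g(1)^{-k}I_d/k!$.*

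*Proof.* Both $g$ and $1/g$ are holomorphic on a neighborhood of the closed unit disc. By 1.2.3, the Taylor coefficients of $\Psi$ in the variables (2) are therefore absolutely summable.

In (10), a monomial $\prod\eta_a^{i_a}$ contributes
$$\sum_{e_0+\dots+e_k=\ell_1}q^{\sum i_ae_a}=\oint_{|\zeta|=2}\frac{\zeta^{\ell_1}}{\prod_{a=0}^k(1-q^{i_a}/\zeta)}\,\frac{d\zeta}{2\pi i\zeta}.$$
The residue at $\zeta=q^j$ is $q^{j\ell_1}$ times a polynomial in $\ell_1$, of degree less than the number of indices $a$ with $i_a=j$. The coefficients of this polynomial are bounded independently of the $i_a$. To see this, put $\zeta=q^je^w$ and integrate over a fixed small circle in $w$.

Degree $k$ occurs only when all the $i_a$ are equal, and then the polynomial is $\binom{\ell_1+k}{k}$. The monomials with all $i_a$ equal are exactly those that survive in the integral $\mathsf V^\vee$. ∎

### 4.2. Comparison

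An expansion of this kind is determined by its values on any translate of $\mathfrak c$. Indeed, along a general rational ray in $\mathfrak c$, the nonzero term with the smallest exponent dominates the others.

Fix $d$ and take $t=q^s$ with $s$ large. Proposition 2.2 and Lemma 4.1 give the polynomial identity
$$p_d(\ell_1(m))=t^{\langle d,\mathsf c\rangle/2}\,\chi(Y,\mathcal L^m\otimes\Gamma\otimes\mathsf V_d).\tag{14}$$
For $d=0$ the left side is nonzero, so $Y$ is nonempty. It is then irreducible, of dimension $\dim R-\dim G=k$.

By Riemann–Roch, the part of degree $k$ of the Euler characteristic in (14) is $\mathsf V_d|_p$ times the corresponding part for $d=0$. Since $I_0=1$, we conclude that
$$I_d=t^{\langle d,\mathsf c\rangle/2}\,\mathsf V_d|_p .$$
Both sides are rational in $q$ and $t$. They agree at $t=q^s$ for all large $s$, so they agree identically. By (13), this is Theorem 1. ∎

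## 5. Difference equations

Put $\rho=\dim H^\bullet(X)$. We will bound the rank of $\mathcal D\mathsf V$ above by $\rho$, and the rank of $\mathcal D\mathsf V|_p$ below by $\rho$.

### 5.1. The upper bound

**5.1.1.** We recall three properties of the capping operator $\mathsf{Cap}$, from [O1, §§7–8] and [OS]. Limits in $q$ are taken with $z'$ and $\hbar$ fixed.

1. The $\mathbb K$-span $\mathcal Q$ of the series $\mathsf{Cap}^{-1}\mathcal F$, for $\mathcal F\in K_{\mathbb C^\times_\hbar}(X)$, is a $\mathcal D$-module of rank $\rho$. This is the quantum difference module.
2. If $\mathsf V^\tau$ is the vertex with descendent $\tau$, then the coefficients of $\mathsf{Cap}\,\mathsf V^\tau$ are Laurent polynomials in $q^{1/2}$.
3. The operator $\mathsf{Cap}$ has finite limits as $q\to0$ and as $q\to\infty$. One of the two limits is the identity.

**Lemma 5.1.** *We have $\mathsf V\in\mathcal Q$.*

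*Proof.* We use the rigidity argument behind large framing vanishing [O1, §7.5]; compare [AO2]. Our framing is just large enough for it.

The factor $\{w\}_j$ has order $q^{|j|/2}$ as $q\to0$ and $q^{-|j|/2}$ as $q\to\infty$. So a fixed locus with cocharacter $\lambda$ contributes $O(q^{\Delta})$ and $O(q^{-\Delta})$ at the two ends, where
$$2\Delta=\sum_{w\in R}|\langle\lambda,w\rangle|-\sum_\alpha|\langle\lambda,\alpha\rangle| .$$
Let $v(b)$ be the dimension vector that counts the entries of $\lambda$ exceeding $b\in\mathbb R$. Let $(\,,)$ be the affine Cartan form. The distance between two entries is the length of the set of $b$ separating them, and $(k\delta,\cdot)=0$. Hence
$$2\Delta=\sum_a|\lambda^{(0)}_a|+\int_{\mathbb R}\big(v(b),v(b)\big)\,db\ \ge\ |d_0| ,$$
where $\lambda^{(0)}$ and $d_0$ are the components at the vertex $0$ of $\lambda$ and of its degree $d$. Equality forces $d=d_0\delta$. For a nonconstant quasimap this implies $d_0>0$, because $r>0$ on $\mathfrak C$.

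The only odd entry of $\mathsf c$ is $\mathsf c_0$. So for either sign there is a line bundle descendent $\tau$ for which the coefficient of $(z')^d$ in $\mathsf V^\tau$ equals $q^{\pm d_0/2}\,\tau\otimes\mathsf V_d$, up to sign. This coefficient is bounded at both ends. For $d\ne0$ it tends to zero at one end, which we may choose by choosing the sign.

Choose the end at which $\mathsf{Cap}\to1$. By properties 2 and 3, $\mathsf{Cap}\,\mathsf V^\tau$ is independent of $q$ and equals $\tau$. Thus $\mathsf V^\tau\in\mathcal Q$. Since $\mathsf V^\tau$ is a monomial in the $T_i^{\pm1}$ applied to $\mathsf V$, the lemma follows. ∎

### 5.2. Irreducibility of the quantum connection

**5.2.1.** Specialize the equivariant parameter to $1$ and put $\mathsf H=H^\bullet_{\mathbb C^\times}(S)$. It is the orthogonal sum of $\mathbb C\cdot1$ and the span $\mathfrak h$ of the exceptional curves. Nakajima's operators give
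$$H^\bullet_{\mathbb C^\times}(X)=\bigoplus_{\mu\vdash k}\ \bigotimes_j\operatorname{Sym}^{n_j(\mu)}\mathsf H ,\tag{15}$$
where $n_j(\mu)$ is the number of parts of $\mu$ equal to $j$. For $B\in\operatorname{End}\mathsf H$, let $\widehat B$ be the derivation that acts by $jB$ on parts of size $j$. We use the following results.

1. For $\beta\in\mathfrak h$, cup product with the induced divisor on $X$ is $\widehat{\beta\cup}$. Cup product with the boundary divisor has a nonzero component between any two summands of (15) related by joining or splitting parts [Le].

2. The quantum connection is $d-\kappa\Omega$, where $\Omega$ is a sum of constant operators times logarithmic differentials [MO, §2, and §7 for types $D$ and $E$]. The coefficients of the logarithmic differentials of the Kähler coordinates are the cup products with divisors. The other terms involve either cyclotomic polynomials in the punctual variable $y$, or the functions $1\pm y^j\mathsf s^\alpha$. Here $\mathsf s$ denotes the Kähler variables of $S$, $\alpha$ is a positive root, and $j\in\mathbb Z$. The coefficient of $d\log(1\pm y^j\mathsf s^\alpha)$ is a fixed nonzero multiple of $:\!e_\alpha(j)e_{-\alpha}(-j)\!:$ in the basic representation.

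By the Frenkel–Kac construction, $\sum_j:\!e_\alpha(j)e_{-\alpha}(-j)\!:$ acts on (15) as $\sum_{j>0}\alpha(-j)\alpha(j)$. This is a nonzero multiple of $\widehat{\pi_\alpha}$, where $\pi_\alpha$ is the orthogonal projection of $\mathsf H$ onto the root $\alpha$.

**Lemma 5.2.** *The quantum connection of $X$ is irreducible over $\mathbb C(\kappa,z)$.*

*Proof.* Let $U$ be a flat subbundle, and let $U_0$ be its limit at $\kappa=0$ in the Grassmannian over $\mathbb C(z)$. Then $U_0$ is preserved by $d$, so it is constant.

Write $U$ as the graph over $U_0$ of a map $\kappa\psi+O(\kappa^2)$, with $\psi$ rational in $z$. Then $d\psi$ is the off-diagonal block of $\Omega$. An exact rational form has no residues, so $U_0$ is preserved by all divisors and all $\widehat{\pi_\alpha}$. It suffices to show that these operators act irreducibly on (15).

The operators $\pi_\alpha$ and $\beta\cup$ act irreducibly on $\mathsf H$. Indeed, the only proper nonzero subspaces preserved by all $\pi_\alpha$ are $\mathfrak h$ and $\mathbb C\cdot1$, and cup products preserve neither.

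An irreducible Lie subalgebra of $\mathfrak{gl}(\mathsf H)$ containing a rank one projection $\pi$ is all of $\mathfrak{gl}(\mathsf H)$. To see this, grade it by $\operatorname{ad}\pi$. Irreducibility forces its components of degree $\pm1$ to be the full spaces $\operatorname{Hom}(\ker\pi,\operatorname{im}\pi)$ and $\operatorname{Hom}(\operatorname{im}\pi,\ker\pi)$. These generate $\mathfrak{sl}(\mathsf H)$.

Now consider the Lie subalgebra of $\mathfrak{gl}(\mathsf H)^k$ generated by the elements $(B,2B,\dots,kB)$, for $B=\pi_\alpha$ and $B=\beta\cup$. It surjects onto each factor. For $j\ne j'$, no automorphism of $\mathfrak{pgl}(\mathsf H)$ takes $j\pi_\alpha$ to $j'\pi_\alpha$, since automorphisms preserve the Killing form. By Goursat's lemma, the subalgebra contains $\mathfrak{sl}(\mathsf H)^k$.

The summands of (15) are irreducible and pairwise nonisomorphic modules over $\mathfrak{sl}(\mathsf H)^k$. So $U_0$ is a sum of some of them. The boundary divisor connects them all. ∎

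### 5.3. Proof of Corollary 1

Put $q=e^\varepsilon$ and $\hbar=e^{\kappa\varepsilon}$, and let $\varepsilon\to0$. By the localization formula, $\mathsf V$ tends to the small quasimap $I$-function $\mathsf V^{\rm coh}$, up to signs of the $z_i$. At the same time $h(u)\to(1-u)^{-\kappa}$.

The coefficients of $\mathsf V^{\rm coh}$ in nonzero degree are divisible by the weight of the symplectic form. Indeed, when this weight is set to zero, we may deform the moment map equation to a generic central value. All points then become stable and the quotient becomes affine, so no nonconstant quasimaps remain.

By homogeneity, the mirror transformation is therefore a multiple of the unit class. Quasimap wall-crossing [Zh], applied equivariantly, gives
$$\mathsf V^{\rm coh}=e^{\kappa f(z)}J$$
for a scalar series $f$. Also $J|_p=1+O(\kappa^2)$, again by homogeneity.

In (1), the logarithm of each factor that depends on $x$ has zero constant term. So Theorem 1 gives
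$$\mathsf V^{\rm coh}|_p=(1-y)^{-k\kappa}\big(1+O(\kappa^2)\big).$$
Hence $e^{\kappa f}=(1-y)^{-k\kappa}$, which proves the corollary. ∎

### 5.4. Proof of Theorem 2

The bundles $\det V_i$ have trivial weight at $p$. So restriction to $p$ gives
$$\mathcal Q\ \supset\ \mathcal D\mathsf V\ \twoheadrightarrow\ \mathcal D\mathsf V|_p=\mathcal D\mathsf V^\vee .\tag{16}$$

The differential module generated by $J|_p$ is a nonzero subquotient of the quantum $D$-module. By Lemma 5.2 it is irreducible, of rank $\rho$. The same is true for $\mathsf V^{\rm coh}|_p$, because $(1-y)^{-k\kappa}$ has a rational logarithmic derivative.

Choose $\rho$ monomials in the operators $z_i\partial_{z_i}$ that produce a basis of this module from $\mathsf V^{\rm coh}|_p$. Replace each $z_i\partial_{z_i}$ by $(T_i-1)/(q-1)$ and apply the resulting operators to $\mathsf V|_p$. Call the results $b_1,\dots,b_\rho$.

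These are linearly independent over $\mathbb K$. Otherwise we could clear denominators in a relation, divide by the lowest power of $\varepsilon$, and obtain a nontrivial relation at $\varepsilon=0$. Since $\mathcal Q$ has rank $\rho$, the inclusion and the surjection in (16) are both isomorphisms.

Finally, let $\mathcal O\subset\mathbb K$ be the valuation ring defined by the order in $\varepsilon$. Its residue field is $\mathbb C(\kappa,z)$. The same argument with relations shows that the lattice $\bigoplus\mathcal Ob_j$ is stable under the operators $(T_i-1)/(q-1)$. Its reduction is the differential module of $\mathsf V^{\rm coh}|_p$. A proper nonzero submodule of $\mathcal Q$ would meet this lattice in a saturated sublattice, whose reduction would be a proper nonzero submodule. This is impossible, so $\mathcal Q$ is irreducible. ∎

## Appendix A. The case of a surface

Take $k=1$, so that $X=S$ and $Y$ is the exceptional curve at the trivalent vertex. Corollary 1 becomes
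$$J|_p=\oint\left[\frac{(1-x^2)^2}{(1-a_1^{\pm1}x)(1-a_n^{\pm1}x)\prod_{j=2}^{n-1}(1-a_jx^{\pm1})}\right]^\kappa\frac{dx}{2\pi ix}.$$
Expand this to second order in $\kappa$. The denominator produces terms $\operatorname{Li}_2(a_j^2)$, which correspond to no root of $D_n$. The numerator, which comes from the roots of $Sp(1)$, cancels them. What remains is
$$J|_p=1+\kappa^2\Big(\sum_{1<j<n}\ \sum_{b\in\{a_1^{\pm1},\,a_n^{\pm1}\}}\operatorname{Li}_2(a_jb)+2\sum_{1<i<j<n}\operatorname{Li}_2(a_ia_j)\Big)+O(\kappa^3).$$
Each positive root $\alpha$ of $D_n$ thus contributes $\operatorname{Li}_2(z^\alpha)$, multiplied by the coefficient in $\alpha$ of the trivalent simple root $\beta_1$. This agrees with the description of the quantum cohomology of $S$ by its root system [BG].
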